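\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caI}{{\mathcal I}}
\newcommand{\caJ}{{\mathcal J}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbZ}{{\mathbb Z}}

\title{The exact degree of separating invariants of matrices\\ and the length of semisimple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
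\maketitle

\begin{abstract}
We determine the degree needed to separate tuples of $n\times n$ matrices, $n\ge2$, by invariants of simultaneous conjugation. It is $3n-3$ in every characteristic, except for single matrices and for pairs of $2\times2$ matrices. In particular, in characteristic zero the traces of the words of length at most $3n-3$ determine a semisimple representation of dimension $n$, and this length is optimal. The upper bound comes from a dichotomy for semisimple algebras, which also shows that the length of $\Mat_n\times\Mat_n$ is $3n-2$.
\end{abstract}

\section{Introduction}
Invariants of several matrices under simultaneous conjugation appear in representation theory, in algebraic complexity, and in the theory of matrix product states. Their structure is well understood. The invariant ring is generated by the traces of words in characteristic zero \cite{Procesi}, and by the coefficients of the characteristic polynomials of words in general \cite{Donkin}. Its values determine a tuple up to semisimplification \cite{Artin}.

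Less is known about degrees. In characteristic zero, Razmyslov \cite{Razmyslov} showed that the invariants of $n\times n$ matrices are generated in degree $n^2$. This was recently lowered to $n^2-2$ for $n\ge3$ \cite{Goel}, and by a theorem of Kuzmin \cite{Kuzmin} degree $n(n+1)/2$ is necessary when there are enough matrices. In many applications, however, we only need to {\it separate} tuples. It is then natural to ask how large the degree has to be for this purpose.

Derksen and Makam \cite{DM} showed that separation is much cheaper than generation. They obtained bounds of order $n\log n$ in characteristic zero and $n^2\log n$ in general. Their argument relates the question to the length of matrix algebras, that is, to the length of the words needed to span the algebra. Paz \cite{Paz} conjectured that the length of $\Mat_n$ is $2n-2$. After the bounds of Pappacena \cite{Pappacena}, Shitov \cite{Shitov} and Sprung \cite{Sprung}, the linear bound $\frac{3}{\sqrt2}n-2$ was proven by Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA}. Two inequivalent irreducible tuples together generate $\Mat_n\times\Mat_n$. If we combine \cite{VGSA} with Markova's estimate for direct sums \cite{Markova}, we get a bound of about $4.24\,n$ for this algebra. Even Paz's conjecture would give only $4n-3$ in this way.

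In this paper we find the exact answer. The separating degree is $3n-3$ in every characteristic, and the length of $\Mat_n\times\Mat_n$ is $3n-2$ (Theorem \ref{thm:main}). Both upper bounds come from an analysis of arbitrary semisimple algebras, in which all the simple factors are treated at once (Theorem \ref{thm:dich}).

Two remarks on the relation to \cite{VGSA} are in order. Firstly, that paper is the closest to ours in method. It lets the generators act from the left on a quotient defined by a generic right multiplication, and it connects this action to the original matrices through a pole. Subsections \ref{sub:real} and \ref{sub:size} are variants of these two ideas. The new ingredient is a module over a skew polynomial ring in two variables. Its relations persist by a short induction (Subsection \ref{sub:pers}), which takes the place of the count of normal words in \cite{VGSA} and works for any number of simple factors. Secondly, we do not prove Paz's conjecture. For a single matrix algebra, Theorem \ref{thm:dich} gives the bound $\frac{3}{\sqrt2}n-2$ again. The method becomes exact as soon as there are two factors of the same size.

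General notations are collected in Appendix \ref{app:nota}.

\subsection{Word spaces and length}
Let $F$ be a field and $g\ge1$. We denote by $R=F\langle x_1,\dots,x_g\rangle$ the free algebra, and by $R_j$ the space of polynomials of degree at most $j$. A tuple $\vv=(v_1,\dots,v_g)$ in a finite dimensional algebra $A$ defines a homomorphism $R\to A$. We denote the image of $R_j$ by $L_j$, and set $L_{-1}=0$.

\begin{defn}
The {\it length} $\ell(\vv)$ is the least $j\ge0$ with $L_j=L_{j+1}$. If $\vv$ generates $A$ and $\phi$ is a nonzero linear functional on $A$, the {\it order} of $\phi$ is the least $j$ with $\phi(L_j)\neq0$.
\end{defn}

Thus the length of a generating tuple is the largest order of a nonzero functional. The length of $A$ is the maximum of $\ell(\vv)$ over all generating tuples.

\subsection{Separating invariants}
Let $F$ be algebraically closed. An {\it invariant} is a polynomial function on $\Mat_n(F)^g$ which is constant on the orbits of simultaneous conjugation. It {\it separates} two tuples if it takes different values on them.

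\begin{defn}
We denote by $\bsep(n,g)$ the least $d$ such that any two tuples in $\Mat_n(F)^g$ which are separated by some invariant are separated by an invariant of degree at most $d$.
\end{defn}

We regard a tuple in $\Mat_n(F)^g$ as an $R$-module of dimension $n$. The semisimplification of a tuple lies in the closure of its orbit, so no invariant separates the two.

\subsection{The main result}
\begin{thm}\label{thm:main}
Let $n\ge2$, and let $F$ be an algebraically closed field.
\begin{enumerate}
\item[(i)] $\bsep(n,g)\le 3n-3$ for all $g$.
\item[(ii)] $\bsep(n,g)=3n-3$ if $g\ge2$ and $(n,g)\neq(2,2)$.
\item[(iii)] Assume that the characteristic of $F$ is zero or larger than $n$. If two tuples in $\Mat_n(F)^g$ give the same trace to every word of length at most $3n-3$, then their semisimplifications are isomorphic.
\item[(iv)] For $k\ge2$, the length of the product $\Mat_n(F)^{\times k}$ is $(k+1)n-2$.
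\item[(v)] If $\vv\in\Mat_n(F)^g$ is semisimple and all its simple constituents have dimension at most $15n/16$, then $\ell(\vv)\le2n-2$.
\end{enumerate}
\end{thm}

\begin{rem}
The length does not change under field extensions. Hence the upper bound in (iv) holds over every field. The example in Subsection \ref{sub:ex} attains it whenever the field has more than $k$ elements.
\end{rem}

\begin{rem}
A tuple $\vv$ of complex $n\times n$ matrices defines, on a ring of $N$ sites, the matrix product state with coefficients $\Tr(v_{\mu_1}\cdots v_{\mu_N})$. By (iii), if two such tuples define the same vector for every $N\le3n-3$, they do so for every $N$. By (ii), this range cannot be shortened.
\end{rem}

The upper bounds rest on the following dichotomy, and on an analysis of its equality case.

\begin{thm}\label{thm:dich}
Let $F$ be algebraically closed, and let $\vv$ generate $A=\prod_{i=1}^r\Mat_{n_i}(F)$. Let $\phi$ be a linear functional on $A$ which is nonzero on every factor, and let $\ell$ be its order. Set $m=\max_in_i$. Then
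\[
\ell+2<\frac{3}{\sqrt2}\sqrt{\dim A}\qquad\text{or}\qquad \ell+2\le m+\frac{\dim A}{m}.
\]
\end{thm}

In Section \ref{sec:gen} we study functionals of large order on a general semisimple algebra. In Section \ref{sec:app} we apply the result to differences of traces, construct the extremal examples, and prove the two theorems.

\section{Functionals of large order}\label{sec:gen}
In this section we show that a functional of large order forces all the simple factors to be small. The field $F$ is algebraically closed. We start with two conditions.

\begin{defn}[\it Condition 1]
Let $A=\prod_{i=1}^r\Mat_{n_i}(F)$ and $\vv\in A^g$, and let $\phi$ be a linear functional on $A$. The triple $(A,\vv,\phi)$ satisfies {\it Condition 1} if $\vv$ generates $A$ and $\phi$ is nonzero on every factor.
\end{defn}

\begin{defn}[\it Condition 2]
A triple $(A,\vv,\phi)$ as above satisfies {\it Condition 2} if the order $\ell$ of $\phi$ is at least $2$ and $9\dim A\le2(\ell+2)^2$.
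\end{defn}

The goal of this section is the following Proposition.

\begin{prop}\label{prop:main}
Suppose that $(A,\vv,\phi)$ satisfies Conditions 1 and 2. Then there is an integer $\alpha$ with the following properties.
\begin{enumerate}
\item[(1)] $\max_in_i\le\alpha\le(\ell+2)/3$ and $\alpha(\ell+2-\alpha)\le\dim A$.
\item[(2)] If $\max_in_i=\alpha$ and $\alpha(\ell+2-\alpha)=\dim A$, then some linear combination $y$ of $v_1,\dots,v_g$ satisfies $y^\alpha\notin L_{\alpha-1}$.
\end{enumerate}
\end{prop}

We fix such a triple for the rest of the section. Subsection \ref{sub:gen} introduces two commuting operators which encode left and right multiplication by all words. The bound on $\dim A$ produces relations between them (Subsection \ref{sub:plat}), and also a small $R$-module $Q$ over a division ring (Subsection \ref{sub:real}). The main step is to show that these relations hold on $Q$, which we do in Subsection \ref{sub:pers}. In Subsection \ref{sub:size} we deduce the bound on the $n_i$.

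\subsection{Generic words}\label{sub:gen}
Take indeterminates $t=(t_{i\mu})$ and $u=(u_{i\mu})$, where $i\in\bbZ$ and $0\le\mu\le g$. Set $K_0=F(u)$ and $K=F(t,u)$. Let $\sigma$ be the automorphism $t_{i\mu}\mapsto t_{i+1,\mu}$ which fixes $u$, and $\tau$ the automorphism $u_{i\mu}\mapsto u_{i+1,\mu}$ which fixes $t$. We define
\[
\bx_i=t_{i0}+\sum_{\mu=1}^gt_{i\mu}x_\mu,\qquad
\by_i=u_{i0}+\sum_{\mu=1}^gu_{i\mu}x_\mu,\qquad
\bx_{[a,b)}=\bx_a\bx_{a+1}\cdots\bx_{b-1}.
\]
Distinct words of length $b-a$ have distinct monomials as coefficients in $\bx_{[a,b)}$.

Let $\caO=K[X,Y]$ be the skew polynomial ring with
\[
XY=YX,\qquad Xc=\sigma(c)X,\qquad Yc=\tau(c)Y\qquad(c\in K).
\]
For any quotient algebra $B$ of $R$, the space $B_K=K\otimes_FB$ is a left $\caO$-module by $X\cdot\omega=\bx_0\,\sigma(\omega)$ and $Y\cdot\omega=\tau(\omega)\,\by_0$. We have
\begin{align}\label{eq:act}
X^aY^b\cdot\omega=\bx_{[0,a)}\,\sigma^a\tau^b(\omega)\,\by_{b-1}\cdots\by_0 .
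\end{align}

Let $\Delta$ be a division algebra over $F$. By an {\it $R$-module over $\Delta$} we mean a left $\Delta$-space $M$ on which $R$ acts by $\Delta$-linear maps. The operator $X=\bx_0\sigma$ then acts on $M(t)=\Delta(t)\otimes_\Delta M$.

\begin{lem}\label{lem:descent}
Every finite dimensional $X$-stable $\Delta(t)$-subspace $U$ of $M(t)$ is of the form $M'(t)$ for a submodule $M'$ of $M$.
\end{lem}
\begin{proof}
The map $\bx_0$ is injective, as we see from the highest power of $t_{00}$. Comparing dimensions, we get $U=\bx_0\sigma(U)$. Hence $\sigma(U)$ is the preimage of $U$ under $\bx_0$.

Consider the reduced echelon basis of $U$ with respect to an ordered basis of $M$. It shows that there is a smallest finite set $I\subset\bbZ$ such that $U$ is defined over $\Delta(t_{i\mu}:i\in I)$. The corresponding set for $\sigma(U)$ is $I+1$. The two descriptions above give
\[
I\subset(I+1)\cup\{0\},\qquad I+1\subset I\cup\{0\}.
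\]
If $I$ is nonempty, the first inclusion gives $\min I=0$ and the second gives $\max I=-1$, which is impossible. Hence $U=M'(t)$ for a subspace $M'$ of $M$. Comparing coefficients in $\bx_0M'\subset M'(t)$, we see that $M'$ is a submodule.
\end{proof}

After renaming the variables, the same statement holds for right modules and for right $\Delta$-spaces.

\begin{defn}
A {\it realization} over $\Delta$ is a triple $(Q,z,\xi)$, where $Q$ is a finite dimensional $R$-module over $\Delta$, $z\in Q$, and $\xi:Q\to\Delta$ is $\Delta$-linear. It is {\it minimal} if $z$ generates $Q$ and $\ker\xi$ contains no nonzero submodule. We write
\[
z_b=\bx_{[0,b)}z=X^bz,\qquad \xi_a=\xi\circ\bx_{[-a,0)}.
\]
\end{defn}

Any realization can be replaced by a minimal subquotient with the same values $\xi(hz)$, $h\in R$.

\begin{cor}\label{cor:basis}
\begin{enumerate}
\item[(1)] For a minimal realization of dimension $\varrho$, the vectors $z_0,\dots,z_{\varrho-1}$ form a basis of $Q(t)$, and $\xi_0,\dots,\xi_{\varrho-1}$ form a basis of its dual.
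\item[(2)] The $K_0[Y]$-module $\Mat_{n_i}(K_0)$ is a direct sum of simple modules of dimension $n_i$ over $K_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $z_b$ be the first vector which depends on the earlier ones. The span of $z_0,\dots,z_{b-1}$ is $X$-stable and contains $z$, so it is $Q(t)$ by Lemma \ref{lem:descent}. For the dual space, use the operator $\eta\mapsto\sigma^{-1}(\eta)\circ\bx_{-1}$, which sends $\xi_a$ to $\xi_{a+1}$. For (2), apply Lemma \ref{lem:descent} to the simple right module of row vectors.
\end{proof}

\subsection{Relations of low degree}\label{sub:plat}
Let $\caO_j$ be the space of elements of $\caO$ of degree at most $j$, and set
\[
\caI=\{P\in\caO: P\cdot1=0\text{ in }A_K\},\qquad \caI_j=\caI\cap\caO_j,\qquad\Sigma_j=\caO_j\cdot1\subset K\otimes L_j .
\]
We use the two sequences
\[
d_j=\dim_FL_j/L_{j-1},\qquad e_j=\dim_K\Sigma_j/\Sigma_{j-1}.
\]
If one of them vanishes at some $j$, it vanishes from then on. As $\phi(L_{\ell-1})=0$ and $\phi(\bx_{[0,\ell)})\neq0$, both are positive for $0\le j\le\ell$. Each of them has sum at most $\dim A$.

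\begin{defn}
The {\it height} of a sequence $(c_0,\dots,c_\ell)$ of positive integers is the largest integer $\beta\le(\ell+2)/2$ such that $c_j\ge\min\{j+1,\ell+1-j,\beta\}$ for all $j$.
\end{defn}

\begin{lem}\label{lem:height}
If $\sum_jc_j\le\dim A$, then the height $\beta$ satisfies $\beta(\ell+2-\beta)\le\dim A$ and $\beta\le(\ell+2)/3$. Moreover $c_j=\beta\le\min\{j,\ell-j\}$ for some $j$.
\end{lem}
\begin{proof}
We have $\sum_j\min\{j+1,\ell+1-j,\beta\}=\beta(\ell+2-\beta)$. This function of $\beta$ is strictly increasing up to $(\ell+2)/2$, and equals $\frac29(\ell+2)^2$ at $(\ell+2)/3$. Condition 2 therefore gives $\beta\le(\ell+2)/3$. Since $\ell\ge2$ and $\beta$ is an integer, it follows that $\beta+1\le(\ell+2)/2$. By maximality, $c_j<\min\{j+1,\ell+1-j,\beta+1\}$ for some $j$. This $j$ has the required property.
\end{proof}

From now on, $q$ is the height of $(d_j)$, $\alpha$ is the height of $(e_j)$, and
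\[
k=\ell-\alpha .
\]
We order the monomials $X^aY^b$ first by degree and then by $a$. The next Lemma is a two-variable form of Gotzmann's persistence theorem \cite{Gotzmann}.

\begin{lem}\label{lem:plateau}
We have $e_k=\alpha\le k$. There are a left ideal $\caJ$ of $\caO$ with $\caI_{k+1}\subset\caJ\subset\caI$, and a monomial $X^{a_0}Y^{b_0}$ of degree $\alpha$, with the following property. A monomial of degree at least $k$ is the leading monomial of an element of $\caJ$ if and only if it is a multiple of $X^{a_0}Y^{b_0}$.
\end{lem}
\begin{proof}
The elements of $\caI$ have $j+1-e_j$ distinct leading monomials of degree $j$. Multiplying a nonempty set of monomials of degree $j$ by $X$ and by $Y$ gives at least one more monomial than we started with. It gives exactly one more only if the exponents of $X$ in the set are consecutive. In particular, $e_j\le j$ implies $e_{j+1}\le e_j$.

By Lemma \ref{lem:height} there is a $j$ with $e_j=\alpha\le j\le k$. We also have $e_{k+1}\ge\alpha$, by the definition of the height. Hence $e_k=e_{k+1}=\alpha$. With $\kappa=k-\alpha$, the leading monomials of degree $k$ are therefore
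\[
X^{a_0+i}Y^{b_0+\kappa-i},\qquad i=0,\dots,\kappa,
\]
for some $a_0+b_0=\alpha$. Those of degree $k+1$ are their multiples. Choose $P_0,\dots,P_\kappa\in\caI$ with the displayed leading monomials, and set
\[
\caJ=\caI_{k-1}+\sum_{i<\kappa}K[Y]P_i+\caO P_\kappa .
\]
The elements $Y^bP_i$ $(i<\kappa)$ and $X^aY^bP_\kappa$ have distinct leading monomials. These are exactly the multiples of $X^{a_0}Y^{b_0}$ of degree at least $k$. This proves the assertion on leading monomials, and shows that $\caI_{k+1}\subset\caJ$. It follows that $\caJ$ is stable under $K[Y]$. It is also stable under $X$, because $X\caI_{k-1}\subset\caI_{k+1}$ and $XY^bP_i=Y^b(XP_i)\in Y^b\caI_{k+1}$.
\end{proof}

\subsection{A realization over a division ring}\label{sub:real}
Set $E=K_0[Y]$ and let $D$ be its division ring of fractions. Then $\bbD=D(t)$ is the division ring of fractions of $K[Y]$. We embed it in the skew Laurent series in $Y^{-1}$ over $K$. Extend $\phi$ linearly to $A_K$ and define
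\[
f(a)=\sum_{b\ge0}Y^{-b}\,\phi(Y^b\cdot a),\qquad a\in A_K .
\]
For $c\in K$ we have
\begin{align}\label{eq:f}
f(ca)=cf(a),\qquad f(Y\cdot a)=Y\bigl(f(a)-\phi(a)\bigr).
\end{align}
Each $a\in A_{K_0}$ is annihilated by a nonzero $c\in E$, and then $cf(a)\in E$ by (\ref{eq:f}). Hence $f$ maps $A_{K_0}$ into $D$, and $A_K$ into $\bbD$. We also regard $f$ as a function on $R$. Note that $f(1)\neq0$, because $\phi(Y^\ell\cdot1)\neq0$.

The purpose of this subsection is to prove the following.

\begin{lem}\label{lem:real}
There are a minimal realization $(Q,z,\xi)$ over $D$, of dimension $\varrho\ge1$, and an integer $\theta\ge0$ with the following properties. Here $\hat A$ denotes the image of $R$ in $\End_DQ$, and $N=\ell-\theta$.
\begin{enumerate}
\item[(1)] $f(h)=\xi(hz)$ for all $h\in R_N$.
\item[(2)] $\varrho+\theta\le\min\{q,\alpha\}$.
\item[(3)] The map $\hat A_K\to Q(t)$, $c\otimes h\mapsto c\,hz$, is $K[Y]$-linear.
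\end{enumerate}
\end{lem}

We need two auxiliary results. The first bounds the rank of Hankel matrices of $f$.

\begin{lem}\label{lem:rank}
Let $U\subset U'$ be $K$-subspaces of $A_K$ with $Y\cdot U\subset U'$. Let $h_0,\dots,h_s\in F(t)\otimes A$ satisfy $\phi(h_iU)=0$. Then the vectors $(f(h_ia))_{i}$, $a\in U'$, span a left subspace of $\bbD^{s+1}$ of dimension at most $\dim U'-\dim U$.
\end{lem}
\begin{proof}
Left multiplication by $h_i$ commutes with $Y$. By (\ref{eq:f}), the linear map $\bbD\otimes_KU'\to\bbD^{s+1}$ given by these vectors annihilates $Y\otimes a-1\otimes(Y\cdot a)$ for $a\in U$. When $a$ runs over a basis of $U$, these elements are linearly independent. Indeed, the coefficients of a relation can be taken in $K[Y]$, and a coefficient of maximal degree cannot cancel.
\end{proof}

The second is a partial realization lemma. It is a linear analogue of the Morse--Hedlund argument \cite{MH}, and it uses the Hankel construction for noncommutative series (see \cite{BR}). We prove it in Appendix \ref{app:hankel}.

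\begin{lem}\label{lem:hankel}
Let $\Delta$ be a division algebra, and $f$ a $\Delta$-valued function on words with $f(1)\neq0$. Suppose that the functions $w\mapsto f(ww')$, for $|w'|\le j$, restricted to the words with $|w|\le i$, span a left $\Delta$-space of dimension at most $q\le\min\{i,j\}$. Then there are a realization $(Q,z,\xi)$ and $\theta\ge0$ with $\dim Q+\theta\le q$, such that $f(w)=\xi(wz)$ for $|w|\le i+j-\theta$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:real}]
By Lemma \ref{lem:height}, there is a $j$ with $d_j=q\le\min\{j,\ell-j\}$. Apply Lemma \ref{lem:rank} to $U=K\otimes L_{j-1}$, $U'=K\otimes L_j$, and the words of length at most $\ell-j$. It shows that the hypothesis of Lemma \ref{lem:hankel} holds over $D$, with $i=\ell-j$. We replace the resulting realization by a minimal one, and take the least $\theta\ge0$ for which (1) holds. Then $\varrho\ge1$ and $\varrho+\theta\le q$. Since $q$ and $\alpha$ are at most $(\ell+2)/3$, we have
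\begin{align}\label{eq:room}
\alpha+\varrho-1\le N .
\end{align}

To finish the proof of (2), assume that $\varrho+\theta>\alpha$, and consider the matrix
\[
H_{ab}=f(\bx_{[-a,b)}),\qquad 0\le a\le\alpha,\quad 0\le b\le k .
\]
Apply Lemma \ref{lem:rank} with $U=\Sigma_{k-1}$, $U'=\Sigma_k$ and $h_a=\bx_{[-a,0)}$. This is allowed because $\alpha+k-1<\ell$. It shows that the columns of $H$ span a space of dimension at most $e_k=\alpha$. We derive a contradiction by showing that they span $\bbD^{\alpha+1}$.

We have $H_{ab}=\xi_a(z_b)$ if $a+b\le N$. By (\ref{eq:room}), the first $\varrho$ columns exist and lie in this range. If $\varrho>\alpha$, they span $\bbD^{\alpha+1}$ by Corollary \ref{cor:basis}. So let $\varrho\le\alpha$. The top $\varrho\times\varrho$ block of $H$ is then invertible, and $\theta\ge1$. By the minimality of $\theta$, we have $H_{ab}\neq\xi_a(z_b)$ whenever $a+b=N+1$.

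For $\varrho\le a\le\alpha$, put $b=N+1-a$. Then $\varrho\le b\le k$, by (\ref{eq:room}) and our assumption. Write $z_b=\sum_{b'<\varrho}c_{b'}z_{b'}$, and subtract the same combination of the first $\varrho$ columns from column $b$. The entry of the new column in row $a'$ is $H_{a'b}-\xi_{a'}(z_b)$. It is zero for $a'<a$ and nonzero for $a'=a$. These new columns and the first $\varrho$ columns form a block triangular invertible matrix. This proves (2).

For (3), let $w$ be a word with $|w|<\varrho$. Since $\varrho\le N$ and $\phi(w)=0$, it follows from (1) and (\ref{eq:f}) that
\[
\xi(w\by_0z)=f(Y\cdot w)=Yf(w)=\xi(w\,Yz).
\]
Here $Yz$ is the multiple of $z$ by the scalar $Y\in D$. By Corollary \ref{cor:basis}, the functionals $\xi\circ w$ with $|w|<\varrho$ have no common nonzero kernel vector. Hence $\by_0z=Yz$. The image of $Y\cdot(c\otimes h)$ is therefore $\tau(c)\,h\by_0z=\tau(c)Y\,hz=Yc\,hz$.
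\end{proof}

\subsection{Persistence of the relations}\label{sub:pers}
The module $Q$ is only known to agree with $A$ on words of length at most $N$. We now show that it satisfies all the relations in $\caJ$.

\begin{lem}\label{lem:pers}
For every $P\in\caJ$, we have $P\cdot1=0$ in $\hat A_K$.
\end{lem}
\begin{proof}
In this proof the coefficients of $\caO$ must commute with $D$. We therefore take a second copy $u'$ of the variables $u$, form $\tilde D=D(t,u')$, and identify $K$ with its central subfield $F(t,u')$. The maps $\sigma$ and $\tau$ act on $\tilde D$ by shifting $t$ and $u'$ and fixing $D$. The algebra $\hat A_K$ acts faithfully on $\tilde D\otimes_DQ$. Define a $K$-linear map
\[
\psi:\caO\to\tilde D,\qquad \psi(P)=\xi\bigl((P\cdot1)z\bigr).
\]
If $P\in\caI_N$, then $P\cdot1\in R_K$ is a $K$-linear combination of elements of $R_N$ which vanish in $A$. By Lemma \ref{lem:real} (1), we get
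\begin{align}\label{eq:low}
\psi(\caI_N)=0 .
\end{align}
Set $z'_b=\by_{-1}\cdots\by_{-b}z$. By Corollary \ref{cor:basis}, with the variables renamed, $z'_0,\dots,z'_{\varrho-1}$ is a basis. For $\omega=P\cdot1$, formula (\ref{eq:act}) gives
\begin{align}\label{eq:array}
\sigma^{-a}\tau^{-b}\,\psi(X^aY^bP)=\xi_a(\omega z'_b).
\end{align}
If $\psi(X^aP)=0$ for all $a<\varrho$, then $\omega z=0$, and so $\psi(X^\varrho P)=0$. Likewise, if $\psi(Y^bP)=0$ for all $b<\varrho$, then $\xi\circ\omega=0$, and so $\psi(Y^\varrho P)=0$.

We claim that $\psi(\caJ)=0$. If not, take $P\in\caJ$ with $\psi(P)\neq0$ whose leading monomial is as small as possible. Its degree $j$ is at least $N+1$, by (\ref{eq:low}). From $\varrho+\theta\le\alpha$ and $3\alpha\le\ell+2$, we obtain
\begin{align}\label{eq:two}
j-\varrho\ge\ell+1-\alpha>k,\qquad j-\alpha\ge2\alpha-1-\theta\ge2\varrho-1 .
\end{align}
By Lemma \ref{lem:plateau}, the leading monomial of $P$ is $X^{a_0+a}Y^{b_0+b}$ with $a,b\ge0$ and $a+b=j-\alpha$. The second inequality of (\ref{eq:two}) shows that $a\ge\varrho$ or $b\ge\varrho$. The two cases are symmetric, so let $a\ge\varrho$.

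By the first inequality of (\ref{eq:two}), some $P'\in\caJ$ has leading monomial $X^{a_0+a-\varrho}Y^{b_0+b}$. The choice of $P$ gives $\psi(X^iP')=0$ for $i<\varrho$, and hence $\psi(X^\varrho P')=0$. For a suitable $c\in K$, the element $P-cX^\varrho P'$ of $\caJ$ is zero or has a smaller leading monomial than $P$. Hence $\psi(P)=0$. This contradiction proves the claim.

For $P\in\caJ$, the right hand side of (\ref{eq:array}) now vanishes for all $a$ and $b$. Therefore $\omega=0$.
\end{proof}

\subsection{The size of the simple factors}\label{sub:size}
We first show that one nonzero relation already bounds the simple modules of $\hat A$.

\begin{lem}\label{lem:pi}
Every finite dimensional simple $\hat A$-module has dimension at most $\varrho$.
\end{lem}

The proof is reduced to the following case, in which the division algebra is finite dimensional over its center.

\begin{lem}\label{lem:tsen}
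Let $\Delta$ be a division algebra which is finite dimensional over its center, and let $M$ be a finite dimensional simple $R$-module over $\Delta$. Let $B$ be the image of $R$ in $\End_\Delta M$. If $P\cdot1=0$ in $B_K$ for some nonzero $P\in\caO$, then $B$ embeds in $\Mat_s(C)$ for a field $C\supset F$ and some $s\le\dim_\Delta M$.
\end{lem}
\begin{proof}
The algebra $B$ is prime, since $M$ is simple, and it satisfies a polynomial identity. Let $Z$ be its center, $C$ the field of fractions of $Z$, and $\Omega$ an algebraic closure of $C$. By Theorem \ref{thm:posner}, $BC$ is central simple over $C$. Thus $B$ is a subalgebra of some $\Mat_s(\Omega)$, and spans it over $\Omega$. We claim that $C$ has transcendence degree at most one over $F$.

Suppose first that all eigenvalues of all words lie in $F$. Choose words $w_1,\dots,w_{s^2}$ which form a basis of $\Mat_s(\Omega)$. The map $h\mapsto(\Tr hw_i)_i$ embeds $B$ in $F^{s^2}$, so $C=F$.

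Otherwise, there are a word $w$ and a nonzero $\eta\in\Omega^s$ with $w\eta=\lambda\eta$, where $\lambda$ is transcendental over $F$. In each degree, at most $\deg P$ monomials are not multiples of the leading monomial of $P$. Hence $\dim_K\caO_j\cdot1=O(j)$ in $B_K$. Specialize $u$ to values in $F$ such that $\by_{i|w|-1}\cdots\by_0$ becomes $w^i$ for all $i$. Specialization does not increase ranks. Hence the elements $\bx_{[0,a)}w^i$ with $a,i\le j$ span a space of dimension $O(j)$ over $F(t)$. For large $j$, they are linearly dependent.

Apply such a dependence to $\eta$. We find that the vectors $X^a\eta$ are linearly dependent over $F(\lambda)(t)$. By Lemma \ref{lem:descent}, the $R$-module $F(\lambda)B\eta$ is finite dimensional over $F(\lambda)$. It contains $Z\eta$, so $Z$ is algebraic over $F(\lambda)$. This proves the claim.

By Theorem \ref{thm:tsen}, $BC=\Mat_s(C)$. The nonzero elements of $Z$ are invertible on the simple module $M$. Hence $\End_\Delta M$ contains $s$ nonzero orthogonal idempotents, and $s\le\dim_\Delta M$.
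\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pi}]
For $\nu\ge1$, define $D_\nu$ in the same way as $D$, but with the index $i$ of $u_{i\mu}$ running over $\bbZ/\nu\bbZ$. Then $\tau$ has finite order, so $D_\nu$ is finite dimensional over its center. Reducing the indices modulo $\nu$ gives a homomorphism $F[u][Y]\to D_\nu$. Each nonzero element has a nonzero image for all large $\nu$. Since $D$ is the ring of fractions of $F[u][Y]$, it embeds in the ultraproduct of the $D_\nu$ along a nonprincipal ultrafilter.

Lift the entries of the matrices by which $x_1,\dots,x_g$ act on $Q$. We obtain $R$-modules $Q_\nu$ of dimension $\varrho$ over $D_\nu$. An element of $R$ annihilates $Q$ if and only if it annihilates $Q_\nu$ for almost all $\nu$, in the sense of the ultrafilter.

Fix a nonzero $P\in\caJ$. By Lemma \ref{lem:pers}, the element $P\cdot1\in R_K$ is a $K$-linear combination of finitely many elements of $R$ which annihilate $Q$. Hence, for almost all $\nu$, Lemma \ref{lem:tsen} applies to every composition factor of $Q_\nu$. Let $\mathfrak s$ be the ideal of $R$ generated by the values of the standard polynomial of degree $2\varrho$. By Theorem \ref{thm:al}, it annihilates these factors, and there are at most $\varrho$ of them. Thus $\mathfrak s^\varrho$ annihilates $Q_\nu$ for almost all $\nu$, and therefore annihilates $Q$.

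It follows that $\mathfrak s$ annihilates every simple $\hat A$-module. If such a module has finite dimension $n$, then $R$ maps onto $\Mat_n(F)$. So $\Mat_n(F)$ satisfies an identity of degree $2\varrho$, and $n\le\varrho$ by Theorem \ref{thm:al}.
\end{proof}

It remains to relate the factors of $A$ to $\hat A$.

\begin{lem}\label{lem:link}
Let $P=\sum_{a\le s}c_aX^a\in\caJ$, where $c_a\in K[Y]$, $c_s\neq0$ and $s\le N$. Then every $n_i$ with $n_i>\deg c_s$ satisfies $n_i\le\varrho$.
\end{lem}
\begin{proof}
Let $B$ be the image of $R$ in $A\times\hat A$, and $B_j$ the image of $R_j$. By Lemma \ref{lem:pers}, $P\cdot1=0$ in $B_K$. We may assume that the coefficients of $P$ lie in $F[t,u]$.

We claim that for $j>N$, every composition factor of the $E$-module $EB_j/EB_{j-1}$ has dimension at most $\deg c_s$ over $K_0$. The relation $X^{j-s}P\cdot1=0$ reads
\[
\sum_{a\le s}\sigma^{j-s}(c_a)\cdot\bx_{[0,\,j-s+a)}=0 ,
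\]
where $\sigma$ acts on the coefficients of $c_a$. Specialize $t$ to values in $F$ at which $\sigma^{j-s}(c_s)$ remains nonzero. The specialization of $\bx_{[0,j)}$ then generates a submodule of $EB_j/EB_{j-1}$ of dimension at most $\deg c_s$. The admissible values form a Zariski dense set, so these specializations span $B_j$. This proves the claim.

Define $f':B_{K_0}\to D$ by $f'(c\otimes h)=c\,\xi(hz)$. It is $E$-linear by Lemma \ref{lem:real} (3). We regard $f$ as a function on $B_{K_0}$ through the projection to $A_{K_0}$. By (\ref{eq:f}), the difference $f-f'$ induces an $E$-linear map
\[
\chi:B_{K_0}\to D/EY .
\]
It vanishes on $B_N$ by Lemma \ref{lem:real} (1), and hence on $EB_N$.

Suppose that $n_i>\deg c_s$ and $n_i>\varrho$. By Lemma \ref{lem:pi}, the kernel of $R\to\hat A$ has a nonzero image in $\Mat_{n_i}(F)$. Its image in $A$ is an ideal, so it contains this factor. In other words, $B$ contains $\Mat_{n_i}(F)\times0$. By Corollary \ref{cor:basis} (2) and the claim, $\Mat_{n_i}(K_0)\times0$ has zero image in $B_{K_0}/EB_N$. Hence $\chi$ vanishes on it, and $f'$ clearly does too.

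We conclude that $f(a)\in EY$ for $a\in\Mat_{n_i}(F)$. But $f(a)$ contains no positive power of $Y$, and its constant term is $\phi(a)$. Thus $\phi$ vanishes on $\Mat_{n_i}(F)$, contrary to Condition 1.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
\begin{proof}
We take for $\alpha$ the height of $(e_j)$.

(1) By Lemma \ref{lem:height}, it only remains to show that $n_i\le\alpha$. Choose $P\in\caJ$ with leading monomial $X^{k-b_0}Y^{b_0}$, and write it as in Lemma \ref{lem:link}. We have $k-b_0\le s\le k\le N$ and $\deg c_s\le k-s\le b_0\le\alpha$. Hence $n_i\le\max\{\alpha,\varrho\}=\alpha$ for all $i$.

(2) The equality $\alpha(\ell+2-\alpha)=\dim A$ forces
\begin{align}\label{eq:trap}
e_j=\min\{j+1,\ell+1-j,\alpha\},\qquad0\le j\le\ell .
\end{align}
Hence $\caI_{\alpha-1}=0$, and $\caI_\alpha=KP$ for an element $P$ of degree $\alpha$. As $\alpha\le k$, we have $P\in\caJ$. Write $P=\sum_{a\le s}c_aX^a$ with $c_s\neq0$.

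By Lemma \ref{lem:pers} and Lemma \ref{lem:real} (3), $\sum_{a\le s}c_az_a=0$ in $Q(t)$. Corollary \ref{cor:basis} then gives $s\ge\varrho\ge1$. Hence $\deg c_s\le\alpha-s<\alpha$. Applying Lemma \ref{lem:link} to a factor with $n_i=\alpha$, we get $\alpha\le\varrho\le s\le\alpha$.

This has two consequences. First, $P$ contains the monomial $X^\alpha$. Second, $q\ge\varrho=\alpha$, so that $(d_j)$ is also given by (\ref{eq:trap}). Therefore $\Sigma_j=K\otimes L_j$ for $j\le\ell$.

Let $j<\alpha$ and $\omega\in\Sigma_j\setminus\Sigma_{j-1}$. Write $\omega=P'\cdot1$ with $\deg P'=j$. If $Y\cdot\omega$ were in $\Sigma_j$, then $\caI$ would contain an element of degree $j+1\le\alpha$ with the same top degree part as $YP'$. This element does not contain $X^\alpha$, which contradicts $\caI_\alpha=KP$. So $Y$ maps $\Sigma_j\setminus\Sigma_{j-1}$ into $\Sigma_{j+1}\setminus\Sigma_j$. The spaces $\Sigma_j=K\otimes L_j$ are $\tau$-stable, so right multiplication by $\by_0$ has the same property. Hence $\by_0^\alpha\notin K\otimes L_{\alpha-1}$. Dropping the constant term of $\by_0$ and specializing $u$, we obtain the required $y$.
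\end{proof}

\section{Separating invariants and length}\label{sec:app}
We now apply Proposition \ref{prop:main}. The upper bounds are proven in Subsections \ref{sub:len} and \ref{sub:sep}, and the lower bounds in Subsection \ref{sub:ex}.

\subsection{The length of semisimple algebras}\label{sub:len}
\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose that the first inequality fails. If $\ell\ge2$, Condition 2 holds, and Proposition \ref{prop:main} gives
\begin{align}\label{eq:m}
m(\ell+2-m)\le\alpha(\ell+2-\alpha)\le\dim A .
\end{align}
This is the second inequality. If $\ell\le1$, then $\dim A\le2$. So $m=1$, and the second inequality reduces to $\ell+1\le\dim A$, which is clear.
\end{proof}

\begin{lem}\label{lem:len}
Every generating tuple of $\Mat_n(F)^{\times k}$, $k\ge2$, has length at most $(k+1)n-2$. Moreover, Theorem \ref{thm:main} (v) holds.
\end{lem}
\begin{proof}
In both cases the tuple generates a product of matrix algebras. Choose a functional whose order is the length $\ell$, and discard the factors on which it vanishes. This does not change its order, and Theorem \ref{thm:dich} applies to the remaining product $A$.

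In the first case, $m=n$ and $\dim A\le kn^2$. Since $9k/2\le(k+1)^2$ for $k\ge2$, either alternative gives $\ell+2\le(k+1)n$.

In the second case, $\sum_in_i\le n$ and $m\le15n/16$. Hence $\dim A\le\frac{226}{256}n^2$ and $\dim A\le mn$. Since $\frac92\cdot\frac{226}{256}<4$, either alternative gives $\ell+2\le2n$.
\end{proof}

\subsection{Differences of traces}\label{sub:sep}
For a difference of traces, the bound $3n-2$ can be lowered by one. This is where Proposition \ref{prop:main} (2) is used.

\begin{lem}\label{lem:trace}
Let $V_1,V_2$ be semisimple $R$-modules of the same dimension $n'\ge1$, whose trace functions on $R$ are different. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some nonempty word of length at most $3n'-3$ has different traces on $V_1$ and $V_2$.
\item[(b)] Some linear combination of $x_1,\dots,x_g$ has different characteristic polynomials on $V_1$ and $V_2$.
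\end{enumerate}
\end{lem}
\begin{proof}
For $n'=1$, (b) holds. Let $n'\ge2$, and let $\phi$ be the difference of the two traces. Consider the simple modules whose multiplicities in $V_1$ and $V_2$ are different as elements of $F$. Let $A=\prod_i\Mat_{n_i}(F)$ be the product of their endomorphism algebras over $F$. By the density theorem, $R$ maps onto $A$, and $\phi$ defines a functional on $A$ which satisfies Condition 1. We have $m=\max_in_i\le n'$ and $\sum_in_i\le2n'$. Hence $\dim A\le2mn'\le2n'^2$.

Assume that (a) fails. As $\phi(1)=0$, this means $\ell+2\ge3n'$. So Condition 2 holds, and (\ref{eq:m}) gives $\ell+2\le m+2n'\le3n'$. Equality must hold in all these estimates. Thus $m=\alpha=n'$ and $\alpha(\ell+2-\alpha)=\dim A$.

By Proposition \ref{prop:main} (2), some linear combination $y$ of the generators satisfies $y^{n'}\notin L_{n'-1}$. If $y$ had the same characteristic polynomial on $V_1$ and $V_2$, that polynomial would annihilate $y$ in $A$. Hence (b) holds.
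\end{proof}

\begin{lem}\label{lem:sep}
Theorem \ref{thm:main} (i) and (iii) hold.
\end{lem}
\begin{proof}
It suffices to consider nonisomorphic semisimple modules $V,V'$ of dimension $n$. In characteristic zero, set $\epsilon=1$. In characteristic $p$, let $\epsilon$ be the largest power of $p$ which divides all the differences between the multiplicities of simple modules in $V$ and in $V'$. We can write
\[
V\simeq V_0\oplus V_1^{\oplus\epsilon},\qquad V'\simeq V_0\oplus V_2^{\oplus\epsilon},
\]
where $V_1$ and $V_2$ have the same dimension $n'\le n/\epsilon$ and different trace functions.

By Lemma \ref{lem:trace}, there are a homogeneous $h\in R$ of degree $j\ge1$ and an integer $i\ge1$, with $ij\le\max\{3n'-3,n'\}$, such that
\[
\frac{\det(1-\lambda h|_{V_1})}{\det(1-\lambda h|_{V_2})}\not\equiv1\pmod{\lambda^{i+1}} .
\]
The corresponding ratio for $V$ and $V'$ is the $\epsilon$-th power of this series. It is not congruent to $1$ modulo $\lambda^{\epsilon i+1}$. Hence $V$ and $V'$ are separated by the coefficient of some $\lambda^{i'}$, $i'\le\epsilon i$, in $\det(1-\lambda h)$. This is an invariant of degree at most
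\[
\epsilon\max\{3n'-3,n'\}\le\max\{3n-3,n\}=3n-3 .
\]
This proves (i).

In the situation of (iii), we have $\epsilon=1$. In case (a) of Lemma \ref{lem:trace} there is nothing more to prove. In case (b), Newton's identities show that $\Tr y^j$ differs on $V$ and $V'$ for some $j\le n'\le3n-3$. So some word of length $j$ has different traces.
\end{proof}

\subsection{Extremal examples}\label{sub:ex}
Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $F^n$. Let $J$ be the shift, given by $J\mathbf e_i=\mathbf e_{i+1}$ for $i<n$ and $J\mathbf e_n=0$.

\begin{lem}\label{lem:ex}
We have $\bsep(n,g)\ge3n-3$ if $n\ge3$ and $g\ge2$, or if $n=2$ and $g\ge3$.
\end{lem}
\begin{proof}
We may append zero matrices to a tuple, so it suffices to treat the smallest $g$. Fix distinct nonzero $\lambda,\mu\in F$.

Let $n\ge3$, and set $T_{\lambda,\mu}=\lambda E_{1,n-1}+\mu E_{2,n}$. We compare the pairs $(J,T_{\lambda,\mu})$ and $(J,T_{\mu,\lambda})$. The image of $T=T_{\lambda,\mu}$ is the span of $\mathbf e_1,\mathbf e_2$. On this plane, $TJ^{n-3}$, $TJ^{n-1}$ and $TJ^{n-2}$ act as $\lambda E_{12}$, $\mu E_{21}$ and $\lambda E_{11}+\mu E_{22}$. Hence
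\[
\Tr\bigl(TJ^{n-3}\,TJ^{n-1}\,TJ^{n-2}\bigr)=\lambda^2\mu ,
\]
and the two pairs are separated in degree $3n-3$.

Every invariant is a sum of bihomogeneous invariants. Take one of bidegree $(i,j)$ with $i+j<3n-3$. Its value at $(J,T_{\lambda,\mu})$ is a form $\Theta(\lambda,\mu)$ of degree $j$. Conjugation by $\operatorname{diag}(c,c^2,\dots,c^n)$ multiplies $J$ by $c$ and $T$ by $c^{2-n}$. So $\Theta=0$ unless $i=(n-2)j$, and in that case $j\le2$.

The pairs $(J,T_{1,0})$ and $(J,T_{0,1})$ have the same semisimplification. Indeed, both have two constituents. One is the one dimensional zero representation. In the other, $n-2$ steps of $J$ and one step of $T$ permute $n-1$ basis vectors cyclically. Thus $\Theta(1,0)=\Theta(0,1)$. A binary form of degree at most two with this property is symmetric. Hence no invariant of degree less than $3n-3$ separates our pairs.

For $n=2$, use the triples $(\lambda E_{12},\mu E_{21},\lambda E_{11}+\mu E_{22})$. The trace of the product is $\lambda^2\mu$. The triples with parameters $(1,0)$ and $(0,1)$ again have the same semisimplification. As before, every invariant of degree at most two is symmetric in $\lambda$ and $\mu$.
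\end{proof}

The last example consists of rescaled copies of the usual extremal pair for $\Mat_n$ (see \cite[Section 1.2]{VGSA}).

\begin{lem}\label{lem:exlen}
Let $\lambda_1,\dots,\lambda_k$ be distinct nonzero scalars. The pair
\[
\bigl((J,\dots,J),\ (\lambda_1E_{1n},\dots,\lambda_kE_{1n})\bigr)
\]
generates $\Mat_n(F)^{\times k}$ and has length at least $(k+1)n-2$.
\end{lem}
\begin{proof}
The $k$ components are irreducible. They are pairwise inequivalent, because the word $x_2x_1^{n-1}$ has trace $\lambda_i$ on the $i$-th one. Hence the pair generates the product.

Grade the product by $\bbZ/n\bbZ$, giving $E_{ab}$ the degree $a-b$. Both generators have degree one, and each graded component has dimension $kn$. A word which does not vanish is a factor of a power of $x_2x_1^{n-1}$. There are at most $n$ such words of each length, and only $n-1$ of length $n-2$. So the words of lengths $n-2,2n-2,\dots,kn-2$ span a space of dimension at most $kn-1$. The component of degree $n-2$ therefore requires a word of length at least $(k+1)n-2$.
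\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (iii) are Lemma \ref{lem:sep}. Part (ii) follows from (i) and Lemma \ref{lem:ex}. Part (iv) follows from Lemmas \ref{lem:len} and \ref{lem:exlen}, and (v) is contained in Lemma \ref{lem:len}.
\end{proof}

\appendix
\section{Notations}\label{app:nota}
All algebras are unital algebras over $F$. The matrix units of $\Mat_n(F)$ are denoted by $E_{ab}$. The length of a word $w$ is $|w|$, and the empty word is $1$. An element of $R$ and its images in quotient algebras are denoted by the same symbol. For a field extension $C$ of $F$, we write $B_C=C\otimes_FB$.

Polynomial rings over a division ring are Ore domains, and so are skew polynomial rings over a commutative domain with respect to an automorphism \cite{MR}. For a division algebra $\Delta$ and a family $t$ of central indeterminates, $\Delta(t)$ is the division ring of fractions of $\Delta[t]$. For subfamilies $t',t''$ we have $\Delta(t')\cap\Delta(t'')=\Delta(t'\cap t'')$, as one sees by clearing denominators and comparing coefficients. Automorphisms of a coefficient ring act on tensor products through that factor only.

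\section{Proof of Lemma \ref{lem:hankel}}\label{app:hankel}
For a word $w'$, set $f_{w'}(w)=f(ww')$. Let $U(a,b)$ be the left span of the functions $f_{w'}$ with $|w'|\le b$, restricted to the words of length at most $a$. Its dimension is nondecreasing in $a$ and in $b$, and equals $1$ at $(0,0)$.

Since $\dim U(i,j)\le j$, there is a $b<j$ with $U(i,b)=U(i,b+1)$. Take the largest such $b$, and set $\theta=j-b-1$. Then $\dim U(i,b)\le q-\theta$. Since $q\le i$, there is also an $a<i$ for which the restriction $U(a+1,b)\to U(a,b)$ is bijective.

The shift $(S_\mu c)(w)=c(wx_\mu)$ sends $f_{w'}$ to $f_{x_\mu w'}$. It maps $U(a'+1,b')$ into $U(a',b'+1)$. By induction on $s$, we obtain
\begin{align}\label{eq:prop}
U(i-s,\,b+1+s)=U(i-s,\,b),\qquad0\le s\le i .
\end{align}
Set $Q=U(a,b)$, so that $\dim Q+\theta\le q$. Let $x_\mu$ act on $c\in Q$ by lifting $c$ to $U(a+1,b)$ and applying $S_\mu$. The result lies in $U(a,b+1)=Q$. Set $z=f_1$ and $\xi(c)=c(1)$.

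By induction on $|w|$, we have $\xi(wc)=c(w)$ for $|w|\le a$. By (\ref{eq:prop}) with $s=i-a-1$, the function $f_{w'}$ belongs to $U(a+1,b)$ whenever $|w'|\le b+i-a$. In that case $x_\mu f_{w'}=f_{x_\mu w'}$ in $Q$. Hence $w'z=f_{w'}$ for $|w'|\le b+i-a+1$. Combining the two facts, we get $\xi(wz)=f(w)$ for $|w|\le i+b+1=i+j-\theta$.\qed

\section{Central simple algebras and polynomial identities}
The following classical results are used in Subsection \ref{sub:size}. See \cite[Chapter 13]{MR} for the first and the third, and \cite[Chapter 6]{GS} for the second.

\begin{thm}[Posner]\label{thm:posner}
Let $B$ be a prime algebra satisfying a polynomial identity, and let $C$ be the field of fractions of its center. Then the central localization $BC$ is a finite dimensional central simple algebra over $C$.
\end{thm}

\begin{thm}[Tsen]\label{thm:tsen}
If $C$ has transcendence degree at most one over an algebraically closed field, then every finite dimensional central simple algebra over $C$ is a matrix algebra over $C$.
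\end{thm}

\begin{thm}[Amitsur--Levitzki]\label{thm:al}
For a field $C$ and $s\le\varrho$, the standard polynomial of degree $2\varrho$ is an identity of $\Mat_s(C)$. The algebra $\Mat_n(C)$ satisfies no nonzero multilinear identity of degree less than $2n$.
\end{thm}

\begin{thebibliography}{99}
\bibitem{Artin} M.~Artin, On Azumaya algebras and finite dimensional representations of rings, J. Algebra 11 (1969), 532--563.
\bibitem{BR} J.~Berstel and C.~Reutenauer, {\it Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.
\bibitem{DM} H.~Derksen and V.~Makam, Algorithms for orbit closure separation for invariants and semi-invariants of matrices, Algebra Number Theory 14 (2020), 2791--2813.
\bibitem{Donkin} S.~Donkin, Invariants of several matrices, Invent. Math. 110 (1992), 389--401.
\bibitem{GS} P.~Gille and T.~Szamuely, {\it Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.
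\bibitem{Goel} D.~Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\ge3$, arXiv:2611.26641.
\bibitem{Gotzmann} G.~Gotzmann, Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes, Math. Z. 158 (1978), 61--70.
\bibitem{Kuzmin} E.~N.~Kuzmin, On the Nagata--Higman theorem, in {\it Mathematical Structures, Computational Mathematics, Mathematical Modelling}, Sofia, 1975, 101--107.
\bibitem{Markova} O.~V.~Markova, On the length of upper-triangular matrix algebra, Russian Math. Surveys 60 (2005), 984--985.
\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, {\it Noncommutative Noetherian Rings}, American Mathematical Society, 2001.
\bibitem{MH} M.~Morse and G.~A.~Hedlund, Symbolic dynamics, Amer. J. Math. 60 (1938), 815--866.
\bibitem{Pappacena} C.~J.~Pappacena, An upper bound for the length of a finite-dimensional algebra, J. Algebra 197 (1997), 535--545.
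\bibitem{Paz} A.~Paz, An application of the Cayley--Hamilton theorem to matrix polynomials in several variables, Linear and Multilinear Algebra 15 (1984), 161--170.
\bibitem{Procesi} C.~Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.
\bibitem{Razmyslov} Yu.~P.~Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, Math. USSR-Izv. 8 (1974), 727--760.
\bibitem{Shitov} Y.~Shitov, An improved bound for the lengths of matrix algebras, Algebra Number Theory 13 (2019), 1501--1507.
\bibitem{Sprung} F.~I.~Sprung, A log-log saving for matrix-algebra length and terseness, arXiv:2607.16679.
\bibitem{VGSA} I.~Vorotnikov, N.~Glebskii, A.~Shipova and I.~Afanasev, A linear upper bound in Paz's length conjecture, arXiv:2612.41381.
\end{thebibliography}

\end{document}
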